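# A short proof of tangential convergence in the Dirichlet problem for elliptic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bennett, Dumont and Morris proved that if the $L^p$ Dirichlet problem for a real divergence form elliptic operator is solvable, then solutions with Sobolev data converge tangentially at the boundary. They also bounded the dimension of the divergence set. We give one short proof of their theorems for the half-space and for bounded Lipschitz domains. Besides the solvability hypothesis, it rests on Moser's local boundedness estimate, and it assumes no tangential result for harmonic functions. It also lowers their dimension bound to the optimal one.

## 1. The theorem

### Setting

Let $n\ge1$ and $1<p<\infty$. Let $\Omega\subset\mathbb R^{1+n}$ be the upper half-space or a bounded Lipschitz domain, with boundary $\Sigma$ and surface measure $\sigma$. Put $\delta(X)=\operatorname{dist}(X,\Sigma)$ and $\Delta(X,r)=\Sigma\cap B(X,r)$. Balls are open, and the centre $X$ need not lie on $\Sigma$. We write $\langle g\rangle_B$ for the mean of $g$ over $B$.

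For $x\in\Sigma$ we have $\sigma(\Delta(x,r))\lesssim r^n$, and the reverse inequality holds when $r\le 1+\operatorname{diam}\Omega$.

For $0<\gamma\le1$ and $a>1$ define
$$
\Gamma_a^\gamma(x)=\{X\in\Omega:\ |X-x|<a\max(\delta(X)^\gamma,\delta(X))\},\qquad N_a^\gamma u(x)=\sup_{\Gamma_a^\gamma(x)}|u|.
$$
Thus $N=N_2^1$ is the nontangential maximal function.

Let $L=-\operatorname{div}(A\nabla)$, where $A$ is real, bounded, measurable and uniformly elliptic, and not necessarily symmetric. For $f\in C_c(\Sigma)$ let $u_f(X)=\int f\,d\omega_L^X$ be the classical solution, which is continuous on $\overline\Omega$ and equals $f$ on $\Sigma$. The hypothesis is
$$
\|Nu_f\|_p\lesssim\|f\|_p\qquad\text{for all } f\in C_c(\Sigma).\tag{D$_p$}
$$
The map $f\mapsto u_f$ then extends to $L^p(\Sigma)$ and gives the solution of the $L^p$ Dirichlet problem (see §2).

Let $\alpha>0$. In the half-space, the data space $\mathcal X$ is any one of the following:

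- the Bessel potential space $\mathscr L^p_\alpha=G_\alpha*L^p(\mathbb R^n)$;
- the Sobolev–Slobodeckij space $W^{\alpha,p}(\mathbb R^n)$;
- the Calderón–Scott space $C^p_\alpha$, with norm $\|f\|_p+\|f^\sharp\|_p$, where
$$f^\sharp(x)=\sup_{B\ni x}|B|^{-\alpha/n}\inf_{\deg P\le\lfloor\alpha\rfloor}\langle|f-P|\rangle_B .$$

In a bounded domain, $\mathcal X=W^{\alpha,p}(\Sigma)$, with norm $\sum_i\|f\circ\Phi_i\|_{W^{\alpha,p}(D_i)}$. Here $\Phi_i:D_i\to\Sigma$ is a fixed finite atlas of Lipschitz graph parametrisations over balls $D_i\subset\mathbb R^n$. If $\Omega$ is of class $C^{k,1}$ and $\alpha\le k+1$, as in [BDM], this space does not depend on the atlas. We have no other use for that assumption.

Given $f$, $\gamma$ and $a$, call $x\in\Sigma$ *good* if the limit $\tilde f(x)=\lim_{t\to0}\langle f\rangle_{\Delta(x,t)}$ exists in $\mathbb R$ and $u_f(X)\to\tilde f(x)$ as $X\to x$ in $\Gamma^\gamma_a(x)$. The second condition is vacuous if the region does not accumulate at $x$. The *divergence set* $E$ consists of the points that are not good.

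**Theorem.** *Assume* (D$_p$). *Let $0<\alpha\le n/p$ and $\beta=1-\alpha p/n$. Let $a>1$, and let $\gamma\in(0,1]$ satisfy $\gamma\ge\beta$. Then for every $f\in\mathcal X$,*
$$
\|N_a^\gamma u_f\|_p\lesssim\|f\|_{\mathcal X},\qquad \sigma(E)=0,\qquad \dim_H E\le\frac{n-\alpha p}{\gamma}.
$$

### Previous results

For Poisson integrals of Bessel potentials, the maximal estimate is due to Nagel, Rudin and Shapiro [NRS], who used a capacitary strong type inequality. Nagel and Stein [NS] gave another proof, and Dorronsoro [D] extended the estimate to $C^p_\alpha$. Ahern and Nagel [AN] studied exceptional sets through maximal estimates with respect to singular measures. Cifuentes, Dorronsoro and Sueiro [CDS] treated spaces of homogeneous type, with applications to the Dirichlet problem on Lipschitz domains.

For general $L$ under (D$_p$), the result is due to Bennett, Dumont and Morris [BDM, Theorems 1.4 and 1.7], with the dimension bound $n-n(\gamma-\beta)$ for $\gamma>\beta$. Theirs is the only proof I know in this generality. It has three stages.

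1. A self-improved reverse Hölder inequality and decay estimates for elliptic measure bound $u_f$ by a series of $L^r$ averages, with $r<p$.
2. Poincaré inequalities reduce this series to the theorems of [NRS], [NS] and [D].
3. Lipschitz domains are handled by localising the solution and flattening the approach regions, followed by a separate Hausdorff content argument.

The Theorem contains both of their results, including the critical case $\alpha p=n$. Their half-space regions of aperture $c$ lie in $\Gamma^\gamma_{1+c}$, their regions in bounded domains equal $\Gamma^\gamma_{1+c}$, and they use the same representative $\tilde f$. Finally,
$$
n-n(\gamma-\beta)-\frac{n-\alpha p}{\gamma}=\frac{n(1-\gamma)(\gamma-\beta)}{\gamma}\ge0 .
$$
Their Theorem 1.7 also allows smoothness zero. That case is the nontangential statement proved at the start of §2.

### What is new

The main contribution is the proof, which replaces all three stages. We majorise $|f|$ by a sum of step functions, one for each dyadic scale, apply (D$_p$) and Moser's estimate to each, and sum geometric series. This gives one inequality, Proposition 2, from which all three conclusions follow in both kinds of domain. Charts are applied only to the data.

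The statement also improves on [BDM] in two ways:

- The dimension bound is strictly smaller when $\beta<\gamma<1$, and it cannot be lowered (§6).
- Convergence holds for all $f\in C^p_\alpha$, whereas [BDM, §3.4] treats the closure of $C_c^\infty$ in that space.

Two of the ideas have earlier sources. Estimating tangential maximal functions in $L^p(\mu)$ for singular $\mu$ is the strategy of [AN], and I claim no novelty for the exponent $(n-\alpha p)/\gamma$ in the harmonic case. Lemma 4 is an elementary form of the known principle that potential spaces and Besov spaces behave alike in problems involving positivity; see [AH, Chapter 4] and [JPW].

### Quoted results

We use the Hardy–Littlewood maximal theorem, the Poincaré and Caccioppoli inequalities, and the following textbook facts.

- **Moser's estimate** [GT, Theorem 8.17]. If $v\ge0$ is a continuous weak subsolution of a real uniformly elliptic divergence form equation in a ball $B$ with centre $X$, then $v(X)^p\lesssim\langle v^p\rangle_B$.
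- **Frostman's lemma** [M, Theorem 8.8]. A Borel set of positive $d$-dimensional Hausdorff measure carries a nonzero measure $\mu$ with $\mu(B(x,r))\le r^d$ for all $x$ and $r$.
- **Extension** [G, Theorem 1.4.3.1]. For a ball $D$ there is a bounded extension operator $W^{\alpha,p}(D)\to W^{\alpha,p}(\mathbb R^n)$.

## 2. A local estimate

We begin with routine consequences of the definitions. We have $|u(X)|\le N^1_au$ on $\Delta(X,a\delta(X))$, a set of measure comparable to $\delta(X)^n$. Hence, for $q\ge1$,
$$
|u(X)|^q\lesssim\delta(X)^{-n}\int_{\Delta(X,a\delta(X))}(N_a^1u)^q\,d\sigma.\tag{1}
$$
Taking $q=1$ gives $N^1_bu\lesssim M(N^1_au)$ for all $a,b>1$, where $M$ is the Hardy–Littlewood maximal operator. So the norms $\|N_a^1u\|_p$ are all comparable, and the aperture in (D$_p$) is immaterial.

Taking $q=p$ shows that if $f_j\in C_c(\Sigma)$ and $f_j\to f$ in $L^p$, then $u_{f_j}$ converges locally uniformly. The limit $u_f$ is a solution by Caccioppoli's inequality. The extended map $f\mapsto u_f$ is linear and positive, satisfies $\|N^1_au_f\|_p\lesssim\|f\|_p$, and makes each $u_f(X)$ a continuous functional of $f\in L^p$.

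For every $\varphi\in C_c(\Sigma)$,
$$
\limsup_{\Gamma^1_a(x)\ni X\to x}|u_f(X)-f(x)|\le N_a^1u_{f-\varphi}(x)+|f-\varphi|(x).
$$
Letting $\varphi\to f$ in $L^p$ shows that $u_f\to f$ nontangentially almost everywhere. Thus $u_f$ is the solution considered in [BDM].

A function $\varphi\in C_0(\Sigma)\cap L^p$ is a limit of $C_c$ functions both uniformly and in $L^p$. Since each $\omega_L^X$ is a probability measure, $u_\varphi$ is then continuous on $\overline\Omega$ with boundary values $\varphi$.

**Lemma 1.** *Let $h\in L^p(\Sigma)$, $X\in\Omega$, $r\ge\delta(X)$ and $\lambda\ge0$. If $h\le\lambda$ on $\Delta(X,r)$, then*
$$
u_h(X)\le\lambda+Cr^{-n/p}\|Nu_h\|_{L^p(\Delta(X,5r))}.
$$

*Proof.* Put $B=B(X,r/2)$. Suppose first that $h\in C_c(\Sigma)$, and assume only that $h\le\lambda$ on $\Sigma\cap B$. For $\lambda'>\lambda$, the function $(u_h-\lambda')_+$ is a subsolution in $\Omega$ and vanishes near each point of $\Sigma\cap B$. Extend it by zero, and extend $A$ by the identity. The result is a subsolution in $B$. Moser's estimate, followed by $\lambda'\downarrow\lambda$, gives
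$$
(u_h(X)-\lambda)_+^p\lesssim r^{-n-1}\int_{B\cap\Omega}|u_h(Y)|^p\,dY .
$$
If $Y\in B\cap\Omega$ and $y\in\Delta(Y,2\delta(Y))$, then $|Y-y|<2\delta(Y)<4r$. By (1) and Fubini's theorem, the last integral is at most a constant times
$$
\int_{\Delta(X,5r)}Nu_h(y)^p\int_{B(y,4r)}\frac{dY}{|Y-y|^n}\,d\sigma(y)\approx r\int_{\Delta(X,5r)}(Nu_h)^p\,d\sigma .
$$
This proves the estimate for continuous data.

For general $h$, take $g_j\in C_c(\Sigma)$ with $g_j\to h$ in $L^p$, and a continuous $\chi$ with $1_B\le\chi\le1_{B(X,r)}$. The functions $g_j-\chi(g_j-\lambda)_+$ lie in $C_c(\Sigma)$, are at most $\lambda$ on $\Sigma\cap B$, and tend to $h$ in $L^p$. Both sides of the estimate pass to the limit. ∎

## 3. The maximal inequality

For $h\ge0$ on $\Sigma$ and an integer $k\ge0$, put $S_kh(x)=\sup_{\Delta(x,2^{-k})}h$. This function is lower semicontinuous. Since $h(y)\le S_kh$ on $\Delta(y,2^{-k})$,
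$$
h(y)\lesssim2^{kn/p}\|S_kh\|_{L^p(\Delta(y,2^{-k}))}.\tag{2}
$$
We measure the data by the subadditive quantity
$$
[f]=\inf\Big\{\Big(\sum_{k\ge0}2^{k\alpha p}\|S_kh_k\|_p^p\Big)^{1/p}:\ h_k\ge0\text{ Borel},\ \ |f|\le\sum_{k\ge0}h_k\ \ \sigma\text{-a.e.}\Big\}.
$$
One maximal function controls both the solution and the averages that define $\tilde f$:
$$
Tf(x)=\sup_{X\in\Gamma_a^\gamma(x),\ \delta(X)\le1}|u_f(X)|+\sup_{0<t\le1}\langle|f|\rangle_{\Delta(x,t)} .
$$

**Proposition 2.** *Let $0<\alpha\le n/p$ and $0<\gamma\le1$. Suppose that $d>n-\alpha p$ and $\gamma d\ge n-\alpha p$. If $\mu$ is a Borel measure on $\Sigma$ with $\mu(\Delta(x,r))\lesssim r^d$ for all $x\in\Sigma$ and $r>0$, then*
$$
\|Tf\|_{L^p(\mu)}\lesssim[f].
$$

*Proof.* Let $|f|\le\sum h_k$, where the numbers $b_k=2^{k\alpha}\|S_kh_k\|_p$ form a sequence in $\ell^p$. Then $\sum h_k$ converges in $L^p$, so $|u_f|\le\sum u_{h_k}$ by positivity. Put
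$$
H_k=S_kh_k+Nu_{h_k},\qquad J_k(x,\rho)=\|H_k\|_{L^p(\Delta(x,(a+5)\rho),\,\sigma)} .
$$
By (D$_p$), $\|H_k\|_p\lesssim2^{-k\alpha}b_k$. Fubini's theorem and the growth bound on $\mu$ therefore give
$$
\|J_k(\cdot,\rho)\|_{L^p(\mu)}\lesssim\rho^{d/p}\,2^{-k\alpha}b_k.\tag{3}
$$
For $k,m\ge0$ define
$$
U_k(x)=2^{kn/p}J_k(x,2^{-k}),\qquad V_{k,m}(x)=2^{\min(k,m)n/p}J_k(x,2^{-\gamma m}).
$$

*Pointwise bound.* Let $X\in\Gamma^\gamma_a(x)$ with $2^{-m-1}<\delta(X)\le2^{-m}$. Apply Lemma 1 to $h_k$ with $r=\max(\delta(X),2^{-k})$. If $r=\delta(X)$, then $\Delta(X,r)$ is empty and we take $\lambda=0$. Otherwise $r=2^{-k}$, and (2) allows $\lambda=Cr^{-n/p}\|H_k\|_{L^p(\Delta(X,2r))}$. In both cases
$$
u_{h_k}(X)\lesssim r^{-n/p}\|H_k\|_{L^p(\Delta(X,5r))}\lesssim U_k(x)+V_{k,m}(x).
$$
The second inequality holds because $r\approx2^{-\min(k,m)}$ and $|X-x|+5r\le(a+5)\max(2^{-k},2^{-\gamma m})$.

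The same bound holds for $\langle h_k\rangle_{\Delta(x,t)}$ when $2^{-m-1}<t\le2^{-m}$. Indeed, for $k\le m$ this mean is $\lesssim U_k(x)$ by (2), and for $k>m$ it is $\lesssim V_{k,m}(x)$ by Hölder's inequality. Summing in $k$, and bounding the supremum over $m$ by the $\ell^p$ norm, we get
$$
Tf\lesssim\sum_kU_k+\Big(\sum_m\Big(\sum_kV_{k,m}\Big)^p\Big)^{1/p}.\tag{4}
$$

*Summation.* Put $\varepsilon=\min(d-n+\alpha p,\ \gamma d,\ \alpha p)/p$, which is positive. Since $n\le\gamma d+\alpha p$,
$$
n\min(k,m)-\gamma dm-\alpha pk\le-\gamma d\,(m-k)_+-\alpha p\,(k-m)_+\le-\varepsilon p\,|k-m| .
$$
Hence (3) gives
$$
\|U_k\|_{L^p(\mu)}\lesssim2^{-\varepsilon k}b_k,\qquad\|V_{k,m}\|_{L^p(\mu)}\lesssim2^{-\varepsilon|k-m|}b_k .
$$
Insert these bounds in (4). The triangle inequality and Young's inequality for sequences yield
$$
\|Tf\|_{L^p(\mu)}\lesssim\sum_k2^{-\varepsilon k}b_k+\Big(\sum_m\Big(\sum_k2^{-\varepsilon|k-m|}b_k\Big)^p\Big)^{1/p}\lesssim\|(b_k)\|_{\ell^p}.\qquad∎
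$$

## 4. Majorising the data

This section does not involve $L$. We first split a function into scales in the standard way.

**Lemma 3.** *Let $F$ belong to $\mathscr L^p_\alpha$, $W^{\alpha,p}(\mathbb R^n)$ or $C^p_\alpha$, with norm $\|F\|$. Then $F=\sum_{k\ge0}F_k$ in $L^p$, where $F_k\in C_0\cap L^p$, and there is $g\ge0$ with $\|g\|_p\lesssim\|F\|$ such that*
$$
|F_k(x)|\lesssim2^{-k\alpha}\sup_{r\ge2^{-k}}\langle g\rangle_{B(x,r)}\qquad(x\in\mathbb R^n).\tag{5}
$$

*Proof.* Let $F=G_\alpha*v$, and take $g=|v|$. In the formula
$$
G_\alpha(x)=c\int_0^\infty t^{\alpha/2-1}e^{-t}\;t^{-n/2}e^{-|x|^2/4t}\,dt,
$$
let $F_0$ be the contribution of $t\ge1$, and let $F_k$ be that of $4^{-k}\le t<4^{1-k}$. Then (5) holds, because the convolution of $g$ with $t^{-n/2}e^{-|\cdot|^2/4t}$ at $x$ is $\lesssim\sup_{r\ge\sqrt t}\langle g\rangle_{B(x,r)}$.

For the other two spaces put $\ell=\lfloor\alpha\rfloor$. There is $g_0\ge0$ with $\|g_0\|_p\lesssim\|F\|$ such that, for every ball $B$ of radius $r$,
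$$
\inf_{\deg P\le\ell}\langle|F-P|\rangle_B\lesssim r^\alpha\langle g_0\rangle_B.\tag{6}
$$
For $C^p_\alpha$, take $g_0=F^\sharp$. For $W^{\alpha,p}$, choose $P$ so that all derivatives of $F-P$ of order at most $\ell$ have mean zero on $B$. Applying Poincaré's inequality $\ell$ times gives
$$
\langle|F-P|\rangle_B\lesssim r^\ell\big\langle|\nabla^\ell F-\langle\nabla^\ell F\rangle_B|\big\rangle_B .
$$
If $\alpha=\ell$, this gives (6) with $g_0=|\nabla^\ell F|$. Otherwise Hölder's inequality gives (6) with
$$
g_0(y)^p=\int\frac{|\nabla^\ell F(y)-\nabla^\ell F(z)|^p}{|y-z|^{n+(\alpha-\ell)p}}\,dz .
$$

Now choose a bounded $\phi$, supported in the unit ball, with $\int\phi P=P(0)$ whenever $\deg P\le\ell$. It exists because evaluation at $0$ is a linear functional on a finite-dimensional subspace of $L^2(B(0,1))$. Put $\phi_k=2^{kn}\phi(2^k\cdot)$, $F_0=\phi_0*F$, and $F_k=(\phi_k-\phi_{k-1})*F$ for $k\ge1$. The kernels $\phi_k-\phi_{k-1}$ annihilate polynomials of degree at most $\ell$. So (6) on $B(x,2^{1-k})$ gives (5), with $g=g_0+|F|$.

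In every case $F_k$ is the convolution of an $L^p$ function with a kernel in $L^1\cap L^\infty$, so it lies in $C_0\cap L^p$. ∎

Estimate (5) only bounds the sequence $2^{k\alpha}\|F_k\|_p$ in $\ell^\infty$, whereas $[\,\cdot\,]$ requires an $\ell^p$ sum. A summation by parts supplies it.

**Lemma 4.** *If $f\in\mathcal X$, then $[f]\lesssim\|f\|_{\mathcal X}$, and there are $\varphi_K\in C_0(\Sigma)\cap L^p$ with $[f-\varphi_K]\to0$.*

*Proof.* Let $F$ and $g$ be as in Lemma 3. Let $m_k(x)$ be the supremum of $\langle g\rangle_B$ over all balls $B$ that contain the dyadic cube of side $2^{-k}$ containing $x$. Then $m_k$ is constant on each such cube, is nondecreasing in $k$, and is at most the uncentred maximal function $Mg$. By (5), $|F_k|\lesssim2^{-k\alpha}m_k$.

Put $e_0=m_0$ and $e_j=m_j-m_{j-1}$ for $j\ge1$. Each $e_j$ is nonnegative and constant on dyadic cubes of side $2^{-j}$. Since $\sum e_j^p\le(\sum e_j)^p\le(Mg)^p$,
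$$
\sum_j\|e_j\|_p^p\lesssim\|F\|^p.\tag{7}
$$
Writing $m_k=\sum_{j\le k}e_j$ and summing first in $k$, we obtain, for every $K\ge0$,
$$
\Big|F-\sum_{k<K}F_k\Big|\lesssim\sum_{k\ge K}2^{-k\alpha}m_k\approx\sum_{j\ge0}2^{-\alpha\max(j,K)}e_j\qquad\text{a.e.}\tag{8}
$$

It remains to move this to $\Sigma$. In the half-space, put $RF=F$. In a bounded domain, take a continuous partition of unity $\eta_i\in C_c(\Phi_i(D_i))$ and extend each $f\circ\Phi_i$ to $\mathbb R^n$. This writes $f$ as a finite sum of functions $RF=\eta\cdot(F\circ\Phi^{-1})$, each extended by zero off its chart $\Phi(D)$, with $\|F\|\lesssim\|f\|_{\mathcal X}$. By subadditivity we may assume that $f=RF$.

For a cube $Q$ of side $2^{-j}$, the $2^{-j}$-neighbourhood of $\Phi(Q\cap D)$ in $\Sigma$ has measure $\lesssim|Q|$. The same is true of $Q$ itself in the half-space. Therefore $\|S_j(Re_j)\|_p\lesssim\|e_j\|_p$. With $\varphi_K=\sum_{k<K}RF_k$, (8) now gives
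$$
[f-\varphi_K]^p\lesssim\sum_{j\ge0}2^{-\alpha p(K-j)_+}\|e_j\|_p^p .
$$
For $K=0$, this and (7) give $[f]\lesssim\|f\|_{\mathcal X}$. As $K\to\infty$, the right side tends to zero by dominated convergence. ∎

## 5. Proof of the Theorem

**The maximal estimate.** Since $\gamma\ge\beta$, Proposition 2 applies with $\mu=\sigma$ and $d=n$. Also $N^\gamma_au_f\le Tf+N^1_au_f$. By Lemma 4 and (D$_p$),
$$
\|N^\gamma_au_f\|_p\lesssim[f]+\|f\|_p\lesssim\|f\|_{\mathcal X}.
$$

**The divergence set.** Let $\operatorname{osc}f(x)$ be the limit, as $\rho\downarrow0$, of the diameter of the set of real numbers
$$
\{u_f(X):X\in\Gamma^\gamma_a(x),\ |X-x|<\rho\}\ \cup\ \{\langle f\rangle_{\Delta(x,t)}:0<t<\rho\}.
$$
By the Cauchy criterion, $E=\{\operatorname{osc}f>0\}$. The regions are open, $u_f$ is continuous, and the means are left-continuous in $t$. So $X$, $t$ and $\rho$ may be restricted to rational values, which shows that $E$ is a Borel set.

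The oscillation is subadditive in $f$, is at most $2Tf$, and vanishes identically for functions in $C_0(\Sigma)\cap L^p$. Hence $\operatorname{osc}f\le2T(f-\varphi_K)$. For every $\mu$ as in Proposition 2, Lemma 4 gives
$$
\|\operatorname{osc}f\|_{L^p(\mu)}\lesssim[f-\varphi_K]\to0,
$$
so $\mu(E)=0$. In particular $\sigma(E)=0$.

Every $d>(n-\alpha p)/\gamma$ satisfies both conditions of Proposition 2. By Frostman's lemma, $\mathcal H^d(E)=0$ for all such $d$. Thus $\dim_HE\le(n-\alpha p)/\gamma$. ∎

## 6. The dimension bound cannot be lowered

This example is not needed for the proof. Take the Laplacian in the half-space, with $a=2$, $\alpha p<n$ and $\beta\le\gamma\le1$. For any $0<d<(n-\alpha p)/\gamma$ we construct $f\in\mathscr L^p_\alpha$ with $\dim_HE\ge d$.

Since $d<n$, there is a self-similar Cantor set $Z\subset\mathbb R^n$ of dimension $d$. A maximal $2^{-\gamma m}$-separated subset $Z_m\subset Z$ has $\lesssim2^{\gamma dm}$ points. Fix a nonzero $\psi\ge0$ in $C_c^\infty(B(0,1/2))$, and put
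$$
\psi_m=\sum_{z\in Z_m}\psi(2^m(\cdot-z)),\qquad f=\sum_{m\ge1}m\,\psi_m .
$$
The bumps in $\psi_m$ have disjoint supports, so $\|\psi_m\|_{W^{j,p}}\lesssim2^{mj}2^{m(\gamma d-n)/p}$ for each integer $j\ge0$. Fix an integer $j>\alpha$. The standard interpolation inequality gives
$$
\|\psi_m\|_{\mathscr L^p_\alpha}\lesssim\|\psi_m\|_p^{1-\alpha/j}\|\psi_m\|_{W^{j,p}}^{\alpha/j}\lesssim2^{-m(n-\alpha p-\gamma d)/p}.
$$
Hence $f\in\mathscr L^p_\alpha$.

Given $x\in Z$, choose $z_m\in Z_m$ with $|x-z_m|<2^{-\gamma m}$. The points $X_m=(2^{-m},z_m)$ lie in $\Gamma^\gamma_2(x)$ and tend to $x$. With $P_t$ the Poisson kernel, $u_f(X_m)\ge m\,(P_1*\psi)(0)\to\infty$. Thus $Z\subset E$.

## References

[AH] D. R. Adams and L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.

[AN] P. Ahern and A. Nagel, Strong $L^p$ estimates for maximal functions with respect to singular measures; with applications to exceptional sets, *Duke Math. J.* 53 (1986), 359–393.

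[BDM] J. Bennett, A. Dumont and A. J. Morris, Tangential approach in the Dirichlet problem for elliptic equations, arXiv:2510.26400.

[CDS] P. Cifuentes, J. R. Dorronsoro and J. Sueiro, Boundary tangential convergence on spaces of homogeneous type, *Trans. Amer. Math. Soc.* 332 (1992), 331–350.

[D] J. R. Dorronsoro, Poisson integrals of regular functions, *Trans. Amer. Math. Soc.* 297 (1986), 669–685.

[G] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[JPW] B. Jawerth, C. Pérez and G. Welland, The positive cone in Triebel–Lizorkin spaces and the relation among potential and maximal operators, *Contemp. Math.* 107, Amer. Math. Soc., 1990.

[M] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[NRS] A. Nagel, W. Rudin and J. H. Shapiro, Tangential boundary behavior of functions in Dirichlet-type spaces, *Ann. of Math.* 116 (1982), 331–360.

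[NS] A. Nagel and E. M. Stein, On certain maximal functions and approach regions, *Adv. Math.* 54 (1984), 83–106.
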